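\documentclass[aps,twocolumn,nofootinbib,amsmath,amssymb,prd]{revtex4-2}
\usepackage{bm}
\usepackage{braket}
\usepackage{hyperref}
\DeclareMathOperator{\per}{per}

\begin{document}
\title{Observer dependence of $N$-photon bunching:\\
The largest influence of the relativistic redshift on multi-photon interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A relativistic redshift can turn the bunching of a frequency entangled photon pair into anti-bunching, so that the parity of a two-photon wave function depends on the observer. We determine the exact extent of this effect for every photon number $N$. If one observer finds a totally symmetric or anti-symmetric wave function, another finds the opposite parity with probability at most $N^N/(N!)^2$. This holds for all spectra and for arbitrary, possibly unequal, redshifts and delays. We give a source that approaches the bound for any nonzero common redshift. In terms of count rates, a redshift can raise all correlation functions $g^{(2)},\dots,g^{(N)}$ of perfectly anti-bunched light from zero to one, and no further. We extend the parity bound to imperfect sources and, for a common redshift, to post-selection behind arbitrary spectral filters. We also find the optimal two-photon signal for a redshift of any size. A complete reversal of the parity turns out to be possible only for two photons.
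\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}
Experiments whose description needs both quantum mechanics and general relativity are rare. The gravitational frequency shift of light \cite{Pound} can be explained with classical waves, and the gravitational phase of neutrons \cite{COW} with Newtonian gravity. The distribution of entangled photons from satellites \cite{Yin} has made it realistic to look for relativistic effects on properties of light that have no classical counterpart.

One such property is the exchange symmetry of a multi-photon wave function. In the Hong-Ou-Mandel (HOM) experiment \cite{HOM}, two photons with a symmetric spectral wave function leave a beam splitter together, whereas two photons with an anti-symmetric one leave it separately \cite{Wang}. Building on the theory of photon wave packets in curved spacetime \cite{Bruschi}, Barzel, Bruschi, Schell and L\"ammerzahl showed that a redshift between source and receiver can exchange these two cases \cite{Barzel}. They concluded that the parity of the spectral wave function is observer dependent, and they proposed to search for the states on which gravity has the greatest effect.

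This line of research has since advanced in several directions. Two-photon schemes with delay lines or quantum memories at different heights have been analyzed \cite{Mohageg,Barzel24}. G\"undo\u{g}an, Barzel and R\"atzel showed that the fringes become $N$ times faster when $N$ photons enter each of the two ports \cite{Gundogan}. The change of a HOM dip into a peak has been observed on a rotating platform \cite{Cromb}. The dilation of one photon of a pair has been studied as an estimation problem \cite{Younes}, and narrow atomic resonances have been proposed to amplify redshift signals \cite{Paczos}. In all of these works two beams are combined, so that only a single exchange is probed.

With $N$ photons in $N$ ports the whole permutation group becomes accessible. Photons with an anti-symmetric wave function then behave like fermions \cite{Matthews,Shchesnovich}, and the counting statistics reveal the symmetry of the joint spectrum \cite{Descamps,Pioge}. It is known that the exchange symmetries of different pairs within one three-particle state restrict each other \cite{Karczewski}, and the overlap of two symmetric states under local unitaries has been studied \cite{Neven}. To our knowledge, it has not been determined how far two observers can disagree about the parity of more than two photons.

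In the present paper we answer this question for all $N$, and the effect of Ref.~\cite{Barzel} appears as the case $N=2$. We derive a bound on the change of parity of any $k$ out of $N$ photons, Equation~(\ref{EQ:main}), which requires no assumption on the spectrum or on the size of the redshifts. We show that a single source approaches the bound for all $k$ at once, Equation~(\ref{EQ:attain}). We then treat spectral filtering, sources without definite parity, and the optimization of the two-photon signal.

The paper has the following structure. Section~\ref{sec:HOM} relates the detection statistics to the exchange symmetry. In Section~\ref{sec:REL} we bound the relativistic deformation of this symmetry, and in Section~\ref{sec:RELHOM} we compute the consequences for interference. Sections~\ref{sec:outlook} and \ref{sec:conclusions} contain the outlook and the conclusions.

\section{\label{sec:HOM}Multi-photon Hong-Ou-Mandel interference}
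In this section we work in a single laboratory. One photon enters each input of an $N$-port beam splitter with a frequency independent unitary matrix $M$. The detectors count photons and resolve neither time nor frequency. We call the beam splitter \textit{balanced} if $|M_{lj}|^2=1/N$ for all $l,j$.

\subsection{Detection statistics}
Let $\bm\omega$ denote the frequency $\omega>0$ of a photon together with any further internal degrees of freedom, and let $\mathcal H$ be the corresponding single-photon Hilbert space. A pure input state is
\begin{align}
\int d^N\!\bm\omega\,\Psi(\bm\omega_1,\dots,\bm\omega_N)\,
\hat a^\dagger_{1\bm\omega_1}\cdots\hat a^\dagger_{N\bm\omega_N}\ket0,
\end{align}
where $\Psi\in\mathcal H^{\otimes N}$ has unit norm and the $j$th factor belongs to port $j$. For a set $S$ of $k$ ports we define
\begin{align}
\Pi^S_\pm=\frac1{k!}\sum_{\pi}(\pm1)^\pi\hat\pi,\qquad
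p^S_\pm=\|\Pi^S_\pm\Psi\|^2.
\end{align}
The sum runs over the permutations of the factors in $S$, and $(-1)^\pi$ is the sign of $\pi$. Thus $p_+^S$ ($p_-^S$) is the probability that the photons in $S$ are symmetric (anti-symmetric). We omit $S$ when it contains all ports.

The detector at output $l$ counts the photon number $\hat n$ in the modes $\hat b_{\bm\omega}=\sum_jM_{lj}\hat a_{j\bm\omega}$. With $w_j=|M_{lj}|^2$ we have $\braket{\hat n}=\sum_jw_j$. A product of $k$ operators $\hat b$ empties a set $S$ of $k$ ports in all possible orders, which yields the amplitude $k!\,\Pi_+^S\Psi\prod_{j\in S}M_{lj}$. Different sets leave different ports occupied and do not interfere. Glauber's correlation functions \cite{Glauber} are therefore
\begin{align}
g^{(k)}&:=\frac{\braket{\hat n(\hat n-1)\cdots(\hat n-k+1)}}{\braket{\hat n}^k}\nonumber\\
&=\frac{(k!)^2}{\braket{\hat n}^k}\sum_{|S|=k}p_+^S\prod_{j\in S}w_j.\label{EQ:gk}
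\end{align}
For a balanced beam splitter this is an average over $S$,
\begin{align}
g^{(k)}=\binom Nk^{-1}\sum_{|S|=k}\frac{p_+^S}{c_{N,k}},\quad
c_{N,k}:=\frac{N^k(N-k)!}{k!\,N!}.\label{EQ:gbal}
\end{align}
The beam splitter is balanced from now on unless stated otherwise.

We speak of \textit{perfect anti-bunching} if two photons never share an output, i.e.\ $g^{(2)}=0$. By (\ref{EQ:gbal}) this holds exactly when $\Psi$ is totally anti-symmetric. The largest value, $g^{(2)}=2-2/N$, occurs exactly when $\Psi$ is totally symmetric, and we call this \textit{perfect bunching}. For $N=2$ the coincidence probability is $P^c=p_-=1-g^{(2)}$.

\subsection{$N$-photon sources}
Our bounds hold for all spectra. To show that they are optimal we use $N$ spectral lines with spacing $\mu$,
\begin{align}
\psi_\pm=\frac1{\sqrt{N!}}\sum_\pi(\pm1)^\pi\prod_{j=1}^N
f\big(\omega_j-\omega_0-\pi(j)\mu\big).\label{EQ:comb}
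\end{align}
Here $\omega_0>0$, and the line shape $f$ is normalized and vanishes outside $(-\mu/2,\mu/2)$. The bandwidth $\xi$ is the standard deviation of the distribution $|f|^2$. The lines do not overlap, so $\|\psi_\pm\|=1$. These are frequency encoded versions of the states in Refs.~\cite{Matthews,Shchesnovich}, and for $N=2$ they describe frequency entangled pairs.

\section{\label{sec:REL}Relativistic deformation of the exchange symmetry}
We now compare two laboratories. Alice is at rest next to the source, while Bob receives the $j$th photon with a redshift $z_j$. Both apply the same optical delays $\tau_j$, each measured in the local proper time.

\subsection{Single-photon wave packet deformation}
We use the convention of Ref.~\cite{Barzel}, in which Bob's frequency is $1+z$ times Alice's. Redshift and delay act on a wave packet $h$ as the unitary operators \cite{Bruschi,Barzel,Mieling}
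\begin{subequations}
\begin{align}
(D_zh)(\omega)&=\frac1{\sqrt{1+z}}\,h\Big(\frac{\omega}{1+z}\Big),\\
(T_\tau h)(\omega)&=e^{i\omega\tau}h(\omega),
\end{align}
\end{subequations}
which satisfy $T_\tau D_z=D_zT_{(1+z)\tau}$. As in those works, this description applies to inertial observers in flat spacetime and approximately in a weakly curved one. The wave functions at the two beam splitters are related by
\begin{align}
\Psi_{\rm B}=U\Psi_{\rm A},\qquad U=U_1\otimes\dots\otimes U_N,\label{EQ:U}
\end{align}
with $U_j=T_{\tau_j}D_{z_j}T_{-\tau_j}=D_{z_j}T_{z_j\tau_j}$.

For a common redshift $z_j=z$, the factor $D_z^{\otimes N}$ commutes with all permutations and does not affect the statistics. We may then use
\begin{align}
\Psi_{\rm B}=e^{iz\sum_j\tau_j\omega_j}\Psi_{\rm A}.\label{EQ:common}
\end{align}
Unequal redshifts cannot be absorbed into the delays, and the $U_j$ then fail to commute in general. We therefore allow the $U_j$ in (\ref{EQ:U}) to be \textit{arbitrary} unitaries on $\mathcal H$. This also covers dispersion, polarization rotation and time dependent redshifts, provided that the photons propagate independently and particle creation is negligible.

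\subsection{$N$-photon wave packet deformation}
Let $E_{ij}$ exchange the factors $i$ and $j$. If $S$ has $r$ elements and $j\notin S$, then
$\Pi_\pm^{S\cup\{j\}}=(1\pm\sum_{i\in S}E_{ij})\Pi_\pm^S/(r+1)$.
For a vector with $\Pi_\pm^S\Phi=\Phi$ all $r$ exchanges have the same expectation value. Hence, for any $i\in S$,
\begin{align}
(r+1)\big\|\Pi_\pm^{S\cup\{j\}}\Phi\big\|^2=\|\Phi\|^2\pm r\braket{\Phi|E_{ij}|\Phi}.\label{EQ:add}
\end{align}

Suppose that $\Psi_{\rm A}$ is totally anti-symmetric. We apply the deformation to one photon at a time. Writing $V^{(j)}$ for an operator $V$ acting on factor $j$, we define
\begin{align}
\Psi_m=\Pi_+^{\{1,\dots,m\}}U_1^{(1)}\cdots U_m^{(m)}\Psi_{\rm A}.
\end{align}
This vector is symmetric in the first $m$ factors and anti-symmetric in the others. The remaining unitaries commute with the projector, so $\|\Psi_m\|^2$ is Bob's probability $p_{+,\rm B}^{\{1,\dots,m\}}$.

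Fix $1\le m<N$ and set $V=U_{m+1}$ and $E=E_{1,m+1}$. The vector $V^{(m+1)}\Psi_m$ is still symmetric in the first $m$ factors, and its symmetrization over the first $m+1$ factors is $\Psi_{m+1}$. Equation~(\ref{EQ:add}) with the upper sign gives
\begin{align}
(m+1)\|\Psi_{m+1}\|^2&=\|V^{(m+1)}\Psi_m\|^2+mX,\label{EQ:step1}\\
X&:=\braket{\Psi_m|V^{\dagger(m+1)}EV^{(m+1)}|\Psi_m}.\nonumber
\end{align}
We can move the deformation to the other photon of the exchanged pair, because
\begin{align}
V^{\dagger(m+1)}EV^{(m+1)}&=V^{(1)}V^{\dagger(m+1)}E\nonumber\\
&=V^{(1)}EV^{\dagger(1)}.
\end{align}
Thus $X$ is also the expectation value of $E$ in the vector $V^{\dagger(1)}\Psi_m$, which is anti-symmetric in the last $N-m$ factors. We add the first factor to this set and use (\ref{EQ:add}) with the lower sign. Since the left-hand side is non-negative,
\begin{align}
0\le\|V^{\dagger(1)}\Psi_m\|^2-(N-m)X.\label{EQ:step2}
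\end{align}
Eliminating $X$ from (\ref{EQ:step1}) and (\ref{EQ:step2}) yields
\begin{align}
(m+1)\|\Psi_{m+1}\|^2\le{}&\|V^{(m+1)}\Psi_m\|^2\nonumber\\
&+\frac m{N-m}\|V^{\dagger(1)}\Psi_m\|^2.\label{EQ:step3}
\end{align}
For unitary $V$ this becomes
\begin{align}
\|\Psi_{m+1}\|^2\le\frac{N\,\|\Psi_m\|^2}{(m+1)(N-m)}=\frac{c_{N,m+1}}{c_{N,m}}\|\Psi_m\|^2.
\end{align}
We have $\|\Psi_1\|^2=c_{N,1}=1$, and the numbering of the ports is arbitrary. For a totally symmetric $\Psi_{\rm A}$ the same steps apply with $\Pi_+$ and $\Pi_-$ interchanged. This reverses the sign of $X$ in both (\ref{EQ:step1}) and (\ref{EQ:step2}) and leaves (\ref{EQ:step3}) unchanged. We conclude that, whenever Alice finds $p_{\mp,\rm A}=1$, all nonempty sets of ports $S\subseteq S'$ satisfy
\begin{align}
\frac{p^{S'}_{\pm,\rm B}}{c_{N,|S'|}}\le\frac{p^S_{\pm,\rm B}}{c_{N,|S|}}\le1.\label{EQ:main}
\end{align}
In particular, the probability that the parity of all photons is reversed obeys
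\begin{align}
p_{\pm,\rm B}\le c_{N,N}=\frac{N^N}{(N!)^2}.\label{EQ:full}
\end{align}
Equations~(\ref{EQ:main}) and (\ref{EQ:full}) are the main bounds of this paper. For $N=2,3,4,5$ the right-hand side of (\ref{EQ:full}) is $1$, $3/4$, $4/9$ and $125/576$. It is smaller than one for all $N\ge3$, since $c_{N,N}\le c_{N,2}=N/(2N-2)$.

The bounds extend to mixed states by linearity. They also hold if each photon passes through a unital channel, such as dephasing or timing jitter. Indeed, (\ref{EQ:step3}) did not use unitarity. It can be applied to each Kraus operator $V_\alpha$ and summed with the help of $\sum_\alpha V_\alpha^\dagger V_\alpha=\sum_\alpha V_\alpha V_\alpha^\dagger=1$.

For commuting $U_j$, Equation~(\ref{EQ:full}) reduces to Hadamard's determinant inequality, as (\ref{EQ:det}) below illustrates. The steps (\ref{EQ:step1}) and (\ref{EQ:step2}) are a first quantized form of the familiar supersymmetry relation $QQ^\dagger+Q^\dagger Q=H$ \cite{Witten}. Here $Q$ turns a boson into a fermion while applying $V$, and $H$ is the total particle number.

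\section{\label{sec:RELHOM}Relativistic influence on $N$-photon interference}

\subsection{Largest change of the detection statistics}
Let Alice observe perfect anti-bunching. Averaging (\ref{EQ:main}) over the sets of ports and using (\ref{EQ:gbal}), we find
\begin{align}
1\ge g_{\rm B}^{(2)}\ge g_{\rm B}^{(3)}\ge\dots\ge g_{\rm B}^{(N)}.\label{EQ:chain}
\end{align}
The bound $g^{(k)}_{\rm B}\le1$ holds for an unbalanced beam splitter as well. To see this, insert $p^S_{+,\rm B}\le c_{N,k}$ into (\ref{EQ:gk}) and apply Maclaurin's inequality $\sum_{|S|=k}\prod_{j\in S}w_j\le\binom Nk(\sum_jw_j/N)^k$. Light that is perfectly anti-bunched for one observer is thus never super-Poissonian for another.

If Alice instead observes perfect bunching, then every pair $S$ has $p^S_{+,\rm B}=1-p^S_{-,\rm B}\ge1-c_{N,2}$, so that
\begin{align}
g^{(2)}_{\rm B}\ge1-\frac2N.\label{EQ:reverse}
\end{align}

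We now show that none of these bounds can be improved, even for a common redshift $z\ne0$ of arbitrarily small size. We choose the delays $\tau_j=j\tau$ and let the source emit $e^{-i\sum_j\tau_j\omega_j}\psi_\mp$, so that $\Psi_{\rm A}=\psi_\mp$. A delay common to all ports has no effect. We can therefore replace $z\tau_j$ in (\ref{EQ:common}) by $\delta_j=z\tau[j-(N+1)/2]$. Since $\hat\pi\psi_\mp=(\mp1)^\pi\psi_\mp$, we obtain
\begin{align}
\Pi_\pm\Psi_{\rm B}=\frac1{N!}\det\big[e^{i\delta_j\omega_a}\big]_{j,a=1}^N\,\psi_\mp.\label{EQ:det}
\end{align}
The modulus of the determinant is symmetric in the frequencies, and the lines do not overlap. Hence
\begin{align}
\frac{p_{\pm,\rm B}}{c_{N,N}}=\frac1{N^N}\,\mathbb E\,\Big|\det\big[e^{i\delta_j(a\mu+u_a)}\big]\Big|^2,\label{EQ:avg}
\end{align}
where $\mathbb E$ averages over independent detunings $u_a$ with density $|f|^2$. For $\xi\to0$ this is a Vandermonde determinant, and the anti-symmetric source produces the interference pattern
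\begin{align}
g^{(N)}_{\rm B}=\frac1{N^N}\prod_{d=1}^{N-1}\Big[2\sin\frac{d\,z\mu\tau}2\Big]^{2(N-d)}.
\end{align}

We return to finite bandwidth and tune the delay to
\begin{align}
|z|\mu\tau=\frac{2\pi}N.\label{EQ:tune}
\end{align}
The matrix $[e^{i\delta_ja\mu}]$ is then a discrete Fourier matrix up to column phases, and its determinant has modulus $N^{N/2}$. The determinant in (\ref{EQ:avg}) is linear in each column, and the columns are independent. With $F(\delta)=\int du\,|f(u)|^2e^{i\delta u}$ it follows that
\begin{align}
\mathbb E|\det|^2\ge|\mathbb E\det|^2=N^N\prod_j|F(\delta_j)|^2.
\end{align}
Moreover, $|F(\delta)|^2=\mathbb E\cos[\delta(u_1-u_2)]\ge1-\delta^2\xi^2$ and $\sum_j\delta_j^2=z^2\tau^2N(N^2-1)/12$. Combining these relations with the monotonicity in (\ref{EQ:main}), we find for every set $S$
\begin{align}
1-\frac{\pi^2(N^2-1)}{3N}\frac{\xi^2}{\mu^2}\le\frac{p^S_{\pm,\rm B}}{c_{N,|S|}}\le1.\label{EQ:attain}
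\end{align}
Therefore (\ref{EQ:main}), (\ref{EQ:full}), (\ref{EQ:chain}) and (\ref{EQ:reverse}) all become equalities as $\xi/\mu\to0$. The error does not depend on $z$.

In this limit the source $\psi_-$ gives Alice exactly one photon in each detector, while Bob finds all factorial moments up to order $N$ equal to one. Inverting the moments, we obtain the probability that one of his detectors counts $n$ photons,
\begin{align}
P_{\rm B}(n)=\frac1{n!}\sum_{r=0}^{N-n}\frac{(-1)^r}{r!}.
\end{align}
This is the distribution of the number of fixed points of a random permutation. For $N=2$ it gives $P_{\rm B}(0)=P_{\rm B}(2)=1/2$, the HOM effect, and for large $N$ it tends to the Poisson distribution.

As an example, three photons with $\mu/\xi=30$ come within $1\%$ of the bounds. A Doppler shift $z=10^{-5}$ with $\mu/2\pi=1\,$THz requires $\tau\approx33\,$ns. A gravitational redshift $z=10^{-10}$ with $\mu/2\pi=50\,$THz requires $\tau\approx67\,\mu$s. As in the two-photon case, the delays must be calibrated to a relative accuracy better than $|z|$.

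Although the amount of bunching is limited, the $N$-fold coincidences can disappear completely. For an anti-symmetric $\Psi_{\rm A}$, the amplitude for one photon in each of Bob's outputs is $\det[M_{lj}e^{i\delta_j\omega_l}]\Psi_{\rm A}$. Let $N-1$ orthogonal modes concentrate at $\omega_0$ and one at $\omega_0+\mu$. After removing column phases, only one row of $M$ is modified. Its cofactors are $M_{lj}^*\det M$, so the determinant has modulus $|\sum_je^{i\delta_j\mu}|/N$. Under condition (\ref{EQ:tune}) the coincidence probability thus changes from one to zero in this limit, for every $N$.

\subsection{Spectral filters and post-selection}
One might hope to exceed (\ref{EQ:full}) by filtering the light and keeping only the runs in which all photons arrive. We show that this is impossible for a common redshift. Let arm $j$ have an arbitrary complex transmission amplitude $A_j(\omega)$, written as a function of the emitted frequency. This includes delays, loss, and resonant scatterers such as those of Ref.~\cite{Paczos}.

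Let $\Psi_{\rm A}$ have parity $\mp$ and define the matrix $A_{ja}=A_j(\omega_a)$. Equation~(\ref{EQ:det}) holds with $A$ in place of the phases. The density $|\Psi_{\rm A}|^2$ is symmetric, so we can symmetrize the factor $\prod_j|A_j(\omega_j)|^2$ in the arrival probability. The conditional probability is then
\begin{align}
p_{\pm,\rm B}=\frac1{N!}\,
\frac{\int d^N\!\bm\omega\,|\Psi_{\rm A}|^2\,|\det A|^2}{\int d^N\!\bm\omega\,|\Psi_{\rm A}|^2\,\per\big[|A_{ja}|^2\big]},\label{EQ:post}
\end{align}
where $\per$ is the permanent.

We use two published theorems. First, a square matrix with strictly positive entries can be made doubly stochastic by multiplying its rows and columns by positive numbers \cite{Sinkhorn}. Second, a doubly stochastic $N\times N$ matrix has permanent at least $N!/N^N$ \cite{Egorychev,Falikman}. Together they imply
\begin{align}
|\det A|^2\le\frac{N^N}{N!}\per\big[|A_{ja}|^2\big].\label{EQ:vdW}
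\end{align}
Indeed, by continuity we may assume that no entry vanishes. Both sides scale in the same way with each row and column, so we may also assume that $[|A_{ja}|^2]$ is doubly stochastic. The rows of $A$ are then unit vectors, and the left-hand side is at most one by Hadamard's inequality. The right-hand side is at least one.

Inserting (\ref{EQ:vdW}) into (\ref{EQ:post}) gives $p_{\pm,\rm B}\le N^N/(N!)^2$ again. This statement concerns the parity of all $N$ photons. It does not extend to subsets, since one can filter one of three photons onto a single line and reverse the parity of the remaining pair.

\subsection{Sources without definite parity}
We return to (\ref{EQ:U}) and allow an arbitrary source. Mixed states are included by purification. Equation~(\ref{EQ:full}), applied to a set $J$ of $k$ ports, is the operator bound
\begin{align}
\|\Pi_\pm^JU\Pi_\mp^J\|\le\gamma_k:=\frac{k^{k/2}}{k!},\label{EQ:norm}
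\end{align}
because unitaries on the other factors do not change the norm.

The angle $\arccos|\braket{u|v}|$ between unit vectors obeys the triangle inequality. The vector $\Psi_{\rm B}$ makes the angle $\arccos\sqrt{p_{\mp,\rm A}}$ with $U\Pi_\mp\Psi_{\rm A}$ and the angle $\arccos\sqrt{p_{\pm,\rm B}}$ with $\Pi_\pm\Psi_{\rm B}$. By (\ref{EQ:norm}), these two directions are at least $\arccos\gamma_N$ apart. This argument, which is due to Landau and Pollak \cite{Landau}, gives
\begin{align}
\arccos\sqrt{p_{\mp,\rm A}}+\arccos\sqrt{p_{\pm,\rm B}}\ge\arccos\gamma_N.\label{EQ:LP}
\end{align}
The relation is sharp. Under condition (\ref{EQ:tune}), the states on the arc from $\psi_\mp$ to the normalized vector $U^\dagger\Pi_\pm U\psi_\mp$ approach equality as $\xi/\mu\to0$.

We next bound the change of $g^{(2)}$ for arbitrary sources and large $N$. Equation~(\ref{EQ:gbal}) gives $g^{(2)}=1-1/N+\braket K/N^2$ with $K=\sum_{i\ne j}E_{ij}$. We decompose $\mathcal H^{\otimes N}$ into symmetry types, labeled by Young diagrams $\lambda$ with row lengths $\lambda_i$ and column lengths $\lambda_i'$. We need the following standard facts \cite{Fulton}. On the type $\lambda$, the operator $K$ equals $\sum_i\lambda_i^2-\sum_i\lambda_i'^2$. The dimension $d_\lambda$ of the irreducible representation is the number of standard tableaux of shape $\lambda$. For $|S|=a\le\lambda_1$, the rank of $\Pi_+^S$ in this representation is the number $d_{\lambda/a}$ of standard tableaux of the skew shape obtained by removing the first $a$ boxes of the first row.

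Let $R_a$ project onto the types with $\lambda_1\ge a$, and $C_b$ onto those with $\lambda_1'\ge b$. Since $-N\lambda_1'\le K\le N\lambda_1$ on each type,
\begin{align}
g^{(2)}_{\rm A}-g^{(2)}_{\rm B}\le\frac1N\Big\|\sum_{a=1}^NR_a+\sum_{b=1}^NU^\dagger C_bU\Big\|.\label{EQ:RC}
\end{align}
The positive operator $\sum_{|S|=a}\Pi_+^S$ commutes with all permutations. Taking its trace shows that it equals $\binom Nad_{\lambda/a}/d_\lambda$ on a type with $\lambda_1\ge a$. This number is at least one, because a standard tableau is fixed by the set of entries in the $a$ removed boxes and the relative order of the rest. The same reasoning applies to columns, so
\begin{align}
R_a\le\sum_{|S|=a}\Pi_+^S,\qquad C_b\le\sum_{|S'|=b}\Pi_-^{S'}.\label{EQ:cover}
\end{align}

Now fix $1\le k\le N$ and let $a+b=N+k$. Any such $S$ and $S'$ share a set $J$ of $k$ ports, and hence $\|\Pi_-^{S'}U\Pi_+^S\|\le\|\Pi_-^JU\Pi_+^J\|\le\gamma_k$. Applying the two inequalities (\ref{EQ:cover}) in turn gives
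\begin{align}
\|C_bUR_a\|^2\le\sum_{S,S'}\|\Pi_-^{S'}U\Pi_+^S\|^2\le4^N\gamma_k^2.
\end{align}
Any two orthogonal projectors satisfy $\|P+Q\|\le1+\|PQ\|$. We apply this to the $N-k+1$ pairs in (\ref{EQ:RC}) with $a+b=N+k$, and we bound each of the other $2(k-1)$ terms by one. Since Alice and Bob can be interchanged,
\begin{align}
\big|g^{(2)}_{\rm A}-g^{(2)}_{\rm B}\big|\le1+\frac{k-1}N+2^N\gamma_k.
\end{align}
For large $N$ we choose $k=\lceil2N/\ln N\rceil$. From $\gamma_k\le(e^2/k)^{k/2}$, the last term is at most $e^{-(1-\ln2-o(1))N}$. The sources (\ref{EQ:comb}) approach a change of one, so
\begin{align}
1\le\sup\big|g^{(2)}_{\rm A}-g^{(2)}_{\rm B}\big|\le1+\mathcal O(1/\ln N),\label{EQ:half}
\end{align}
where the supremum runs over all sources, redshifts and delays. For two photons a redshift can move $g^{(2)}$ across its whole range. For many photons it can move it across only half of the range $[0,2)$.

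\subsection{Optimal two-photon signal}
Finally we set $N=2$ and ask for the largest change $\Delta P^c=P^c_{\rm B}-P^c_{\rm A}$ at a given common redshift $z$ and relative delay $\tau=\tau_1-\tau_2$. We admit all states with mean frequency separation $\braket{|\omega_1-\omega_2|}\le\mu$. Let $\theta=z\tau(\omega_1-\omega_2)$. From (\ref{EQ:common}) and $P^c=(1-\braket{E_{12}})/2$ we obtain
\begin{align}
|\Delta P^c|=\tfrac12\big|\braket{E_{12}(1-e^{i\theta})}_{\rm A}\big|
\le\big\langle|\sin(\theta/2)|\big\rangle_{\rm A}.
\end{align}
The last step is the Cauchy-Schwarz inequality with the symmetric weight $|\sin(\theta/2)|$. For $x\ge0$, the function $\sin[\min(x,\pi)/2]$ is concave, nondecreasing and at least $|\sin(x/2)|$. Jensen's inequality therefore yields
\begin{align}
|\Delta P^c|\le\sin\frac{\min(|z\tau|\mu,\pi)}2.\label{EQ:two}
\end{align}
This bound is optimal. If a relative phase $\varphi$ is inserted between the two terms of (\ref{EQ:comb}), then for $\xi\to0$ we have $|\Delta P^c|=|\cos\varphi-\cos(\varphi+z\mu\tau)|/2$, with a suitable sign convention for $\varphi$. The maximum over $\varphi$ is $|\sin(z\mu\tau/2)|$. If $|z\tau|\mu>\pi$, one uses the smaller line spacing $\pi/|z\tau|$.

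The frequency entangled source of Ref.~\cite{Barzel} gives, for a small signal, $|\Delta P^c|\approx|z|\mu\tau/4$ at its best delay $\tau\approx1/\xi$, where $\xi$ is its bandwidth parameter. The optimum is twice as large at the same delay and line spacing. Moreover, a nearly complete reversal requires $\mu/\xi\gg1/|z|$ for that source, but only $\mu/\xi\gg1$ in (\ref{EQ:attain}). This second gain comes from matching the receiver's delay with a delay at the source, an idea taken from Refs.~\cite{Zych,Mohageg,Barzel24}. Equation~(\ref{EQ:two}) shows that no other spectrum improves on the two-line spectra used with such delay lines.

\section{\label{sec:outlook}Outlook}
Several questions remain open. We have determined the largest change of $g^{(2)}$ for arbitrary sources only for $N=2$ and for $N\to\infty$, and we do not expect the error term in (\ref{EQ:half}) to be optimal. It would also be of interest to find the sharp transition probabilities between two mixed symmetry types.

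Our bounds concern the size of the change in the statistics, with one photon per port. They do not compete with the gain in phase sensitivity from multiply occupied ports \cite{Gundogan}, and the two settings could be combined. On the experimental side, the first new case needs three photons entangled over three frequency bins. Preparing such a state and stabilizing the delays are the main obstacles.

\section{\label{sec:conclusions}Conclusions}
We have determined how strongly the parity of a photonic wave function can depend on the observer. A totally symmetric or anti-symmetric state of $N$ photons acquires the opposite parity with probability at most $N^N/(N!)^2$, whatever the spectrum, the redshifts and the delays. Equally spaced spectral lines and delays approach this value for every nonzero common redshift, and spectral post-selection cannot exceed it in that setting.

For the detection statistics, the rule is that a redshift can take perfectly anti-bunched light up to $g^{(k)}=1$ in all orders $k\le N$, and no further. For two photons this value coincides with perfect bunching, which accounts for the complete reversal found in Ref.~\cite{Barzel}. For three or more photons it does not, and light that is perfectly anti-bunched for one observer cannot be perfectly bunched for any other.

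\end{document}
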